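\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defi}[thm]{Definition}
\newtheorem{claim}[thm]{Claim}

\def\B{\,\square\,}

\begin{document}
\title{A short proof of the classification of\\ cubic vertex-transitive partial cubes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A partial cube is an isometric subgraph of a hypercube. Marc proved that the only finite, cubic, vertex-transitive partial cubes are the even prisms, the generalized Petersen graph $G(10,3)$, the cubic permutahedron, the truncated cuboctahedron, and the truncated icosidodecahedron. We give a short proof based on one dichotomy: if two convex cycles have two consecutive edges in common, the graph is $G(10,3)$, and otherwise it is the Cayley graph of a Coxeter group of rank three. The same proof classifies the infinite graphs as well.
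\end{abstract}

\section{Introduction}

Subgraphs of hypercubes can be vertex-transitive in many different ways, as the examples of Brouwer, Dejter and Thomassen \cite{BDT} show. Among the isometric subgraphs, known as partial cubes, symmetry is far more restrictive. Mulder \cite{Mulder} showed that a finite regular median graph is a hypercube, and Weichsel \cite{Weichsel} determined the distance-regular partial cubes. Bre\v{s}ar, Klav\v{z}ar, Lipovec and Mohar \cite{BKLM} introduced a family of vertex-transitive partial cubes called mirror graphs, which Marc \cite{MarcMirror} identified with the Cayley graphs of finite Coxeter groups.

For valency three the complete answer is known. As usual, $K_2\B C_{2n}$ stands for the prism over a cycle of length $2n$, and $G(10,3)$ for the generalized Petersen graph also called the Desargues graph.

\begin{thm}[Marc \cite{MarcCubic}]\label{thm:main}
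Up to isomorphism, every finite, cubic, vertex-transitive partial cube is a prism $K_2\B C_{2n}$ with $n\geq 2$, the graph $G(10,3)$, the cubic permutahedron, the truncated cuboctahedron, or the truncated icosidodecahedron.
\end{thm}

The proof in \cite{MarcCubic}, the only one we know of, proceeds by finding short cycles. When there are no 4-cycles, it takes a ten-vertex subgraph from the structure theory of \cite{MarcGirth} and enlarges it step by step to $G(10,3)$. The prisms and the permutahedron are treated separately, the latter with the help of the list of small cubic partial cubes. In the remaining cases a convex 6-cycle is found by examining three ways in which two chains of convex cycles can be attached to each other. The list of finite Coxeter groups then gives the last two graphs.

Our proof needs none of this except the list of finite Coxeter groups of rank three. We show that if no two convex cycles share consecutive edges, then a Coxeter presentation can be read off directly, whatever the lengths of the cycles are. This covers the prisms and the three polyhedra at once. In the opposite case a single extremal argument leads to two hexagons, and from them $G(10,3)$ is obtained in coordinates. Finiteness is used in neither case, so we obtain more.

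\begin{thm}\label{thm:general}
Every cubic, vertex-transitive partial cube, finite or infinite, is isomorphic to $G(10,3)$ or to the Cayley graph of a Coxeter group of rank three with respect to its Coxeter generators.
\end{thm}

Several ideas come from earlier work. Traverses and intertwining cycles are due to Marc \cite{MarcGirth,MarcCubic}, and so is the plan of choosing an extremal intertwining pair and joining its far sides by a traverse. Chepoi, Knauer and Marc \cite{CKM} proved that filling in the convex cycles makes a partial cube simply connected, and this was used to obtain Coxeter presentations of mirror graphs in \cite{MarcMirror}. We reprove what we need from these papers. The savings come from the dichotomy above, from minimizing the number of coordinates used by an intertwining pair, from flipping a geodesic instead of attaching a second traverse, and from the direct recognition of $G(10,3)$.

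\section{Preliminaries}

Here we fix the notation and prove two lemmas that hold in all partial cubes. Section~\ref{sec:proof} applies them to the cubic, vertex-transitive ones. Graphs are simple and may be infinite.

The vertices of a \emph{hypercube} are the finite subsets of a set of \emph{labels}. We write $u+v$ for the symmetric difference, and $u+a$ for $u+\{a\}$. For every vertex $u$ and label $a$ there is an edge with label $a$, or \emph{$a$-edge}, between $u$ and $u+a$. A \emph{partial cube} is a subgraph $G$ of a hypercube in which the distance between any two vertices $u,v$ is $|u+v|$. Such a subgraph is induced, connected and bipartite. A path in it is a shortest path, or \emph{geodesic}, exactly when its labels are distinct. We are free to translate $G$ by a map $u\mapsto u+t$.

A subgraph is \emph{convex} if it contains every geodesic between two of its vertices. The \emph{interval} $I(u,v)$ is the subgraph induced by the vertices of the $u,v$-geodesics, that is, by the vertices $w$ of $G$ with $u+w\subseteq u+v$. By the second description, intervals are convex.

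Let $C$ be a convex cycle and $\lambda(C)$ the set of labels of its edges. Two opposite vertices $v,v'$ cut $C$ into two \emph{halves}. Both are geodesics with label set $v+v'$, and $C=I(v,v')$. Hence $v'=v+\lambda(C)$, each half uses every label of $C$ exactly once, and opposite edges have the same label. Moreover,
\begin{equation}\label{eq:span}
V(C)=\{w\in V(G) : v+w\subseteq\lambda(C)\}\qquad\text{for every } v\in V(C).
\end{equation}
We call 4-cycles \emph{squares} and 6-cycles \emph{hexagons}. A square is a whole two-dimensional subcube, so it is convex.

\begin{defi}
An \emph{angle} at a vertex $v$ is a path with two edges and middle vertex $v$. Two distinct convex cycles \emph{intertwine} if they have a common angle.
\end{defi}

\begin{claim}\label{clm:labels}
If distinct convex cycles $C,D$ have a common vertex, then $\lambda(C)\not\subseteq\lambda(D)$. In particular, a square intertwines with no convex cycle.
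\end{claim}

\begin{proof}
If $\lambda(C)\subseteq\lambda(D)$, then $C$ is contained in $D$ by \eqref{eq:span}, and so $C=D$. For the second statement, note that an angle of a square carries both of its labels.
\end{proof}

The next lemma is from \cite{MarcGirth}, where it was inspired by work of Klav\v{z}ar and Shpectorov \cite{KS}.

\begin{lem}\label{lem:traverse}
Let $p,q,p+a,q+a$ be vertices of a partial cube, with $a\notin p+q$. Then there is a $p,q$-geodesic $P$ with the following property. If $p=x_0,x_1,\ldots,x_s=q$ are, in order, the vertices of $P$ incident with an $a$-edge, then $T_i=I(x_{i-1}+a,x_i)$ is a convex cycle for $1\leq i\leq s$.
\end{lem}

\begin{proof}
Choose $P$ with $s$ as large as possible, and let $x=x_{i-1}$ and $y=x_i$. No vertex of $I(x,y)$ other than $x,y$ is incident with an $a$-edge, since we could reroute $P$ through it. Thus $T_i$ consists of $I(x,y)$, $I(x+a,y+a)$, and the two $a$-edges at $x$ and $y$.

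Translate so that $x=\emptyset$. Let $z,z'\subseteq y$ be such that $z$ and $z'+a$ are vertices and $|z|+|z'|=|y|$. A geodesic from $z$ to $z'+a$ stays in $T_i$, so it uses one of the two $a$-edges, and in both cases its length is $|y|+1$. Therefore $z'=y\setminus z$, and each of $z,z'$ determines the other. Both $|z|$ and $|z'|$ can take every value from $0$ to $|y|$, so each value is taken exactly once. Hence $I(x,y)$ and $I(x+a,y+a)$ are paths, and the interval $T_i$ is a cycle.
\end{proof}

We call $T_1,\ldots,T_s$ an \emph{$a$-traverse} from $p$ to $q$ with \emph{side} $P$; it is empty if $p=q$. The part of $P$ on $T_i$ runs from $x_{i-1}$ to $x_i$ and has the labels $\lambda(T_i)\setminus\{a\}$. The paths $I(x_{i-1}+a,x_i+a)$ form a geodesic from $p+a$ to $q+a$, the \emph{other side} of the traverse.

A \emph{flip} across a convex cycle replaces, in a walk, one half of the cycle by the complementary half. A \emph{cancellation} replaces a subwalk $uvu$ by $u$. Part (i) of the following lemma is an analogue of the Matsumoto--Tits theorem on reduced words \cite[Theorem 3.3.1]{BB}; compare also \cite[Lemma 3.3]{Genevois}. Part (ii) is the simple connectivity proved in \cite{CKM}.

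\begin{lem}\label{lem:flips}
In a partial cube,
\begin{enumerate}[(i)]
\item any two geodesics with the same ends are joined by a sequence of flips;
\item any closed walk can be reduced to its initial vertex by flips and cancellations.
\end{enumerate}
\end{lem}

\begin{proof}
(i) We use induction on the length. Let the first geodesic start with an edge from $p+a$ to $p$. The second has exactly one $a$-edge, say from $q+a$ to $q$, and $a\notin p+q$. Take an $a$-traverse $T_1,\ldots,T_s$ from $p$ to $q$. By induction, flips turn the part of the second geodesic between $p+a$ and $q+a$ into the other side of the traverse. Flips across $T_s,\ldots,T_1$ then move the $a$-edge to the start. Now the two geodesics have the same first edge, and induction applies to the rest.

(ii) If a walk is not a geodesic, let its longest geodesic initial segment end at $v$, and let $u$ be the next vertex. Then $u$ is closer to the start than $v$. By (i) we can make the segment end with $uv$, after which a cancellation shortens the walk. So every walk reduces to a geodesic with the same ends.
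\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Throughout this section $G$ is a cubic, vertex-transitive partial cube, so there are three angles at each vertex. We begin with two local consequences of intertwining, one in the presence of squares and one in their absence.

\begin{lem}\label{lem:squares}
Suppose that $G$ has a square and a pair of intertwining cycles. Then every vertex lies on exactly one square, any two intertwining cycles have at least three common labels, and $G$ has no convex hexagon.
\end{lem}

\begin{proof}
Let $C,D$ be any two intertwining cycles. Extend a common angle to a maximal common path $S$, and let $z$ be either end of $S$. The two angles at $z$ that contain the end edge of $S$ lie on $C$ and on $D$, respectively. By Claim~\ref{clm:labels}, a square through $z$ must contain the third angle, and there is at most one such square. By vertex-transitivity, every vertex lies on exactly one square.

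The edges lying on no square thus form a matching, and both end edges of $S$ belong to it. So $S$ has at least three edges. As $C$ is not a square, three consecutive edges of $S$ give three common labels.

By Claim~\ref{clm:labels} it follows that a convex hexagon intertwines with no cycle. But every convex cycle through $z$, other than the square, intertwines with $C$ or with $D$. So no convex hexagon passes through $z$, nor through any other vertex.
\end{proof}

Recall that $G(10,3)$ is isomorphic to the middle level graph formed by the two- and three-element subsets of a five-element set.

\begin{lem}\label{lem:desargues}
If $G$ has no squares and two convex hexagons of $G$ intertwine, then $G\cong G(10,3)$.
\end{lem}

\begin{proof}
We write sets without braces, and $i,j,k$ denote distinct elements of $\{1,2,3,4\}$. After renaming the labels and translating, the common angle is $1,12,2$ and the hexagons are
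\[
(1,12,2,23,3,13)\quad\text{and}\quad(1,12,2,24,4,14).
\]
Since there are no squares, $\emptyset$ is not a vertex. The vertices $3$ and $4$ are at distance two, so $34$ is a vertex. Thus $G$ contains all the sets $i$ and $ij$ (they form the graph $X$ of \cite{MarcGirth}). It contains no set $ijk$, which would create a square. Hence each interval $I(i,jk)$ is a convex hexagon. These hexagons cover the three angles at the vertex $1$, so every angle of $G$ lies on a convex hexagon.

Let $e_{ij}\notin\{1,2,3,4\}$ be the label of the third edge at $ij$. A convex hexagon through the angle $ij+e_{ij},\,ij,\,i$ continues to some vertex $ik$. Its next edge is opposite to the first one, so $e_{ik}=e_{ij}$. For a fixed $i$, therefore, each of the three labels $e_{ij}$ equals another of them, and all three coincide. It follows that all six labels $e_{ij}$ are equal, say to $5$.

The vertices $ij5$ and $ik5$ have a common neighbor. It is not $i5$, because $i$ already has three neighbors, so it is $ijk5$. The twenty vertices $i$, $ij$, $ij5$, $ijk5$ induce a cubic graph, which must be all of $G$. Translation by $5$ turns them into the two- and three-element subsets of $\{1,\ldots,5\}$.
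\end{proof}

We come to the main step.

\begin{prop}\label{prop:yes}
If two convex cycles of $G$ intertwine, then $G\cong G(10,3)$.
\end{prop}

\begin{proof}
Call an intertwining pair $C,D$ \emph{minimal} if $\Lambda=\lambda(C)\cup\lambda(D)$ has as few elements as possible, and fix such a pair. We shall construct a second intertwining pair with labels in $\Lambda$ and compare the two.

\medskip\noindent\emph{Construction.}
Let $a,b$ be the labels of a common angle of $C$ and $D$, and let $p$ and $q$ be the vertices opposite to its middle vertex on $C$ and on $D$, respectively. Each of $p,q$ is incident with an $a$-edge and a $b$-edge. The set $t=p+q=\lambda(C)+\lambda(D)$ is nonempty and contains neither $a$ nor $b$. By Lemma~\ref{lem:squares}, the squares of $G$, if there are any, are pairwise disjoint. So, exchanging $a$ and $b$ if necessary, we may assume that the angle at $p$ which avoids the $a$-edge lies on no square.

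Take an $a$-traverse $T_1,\ldots,T_s$ from $p$ to $q$ with side $P=u_0\ldots u_k$, and put $u_{-1}=p+b$. Then $Q=u_{-1}u_0\ldots u_k$ is a geodesic whose angle at $u_0=p$ lies on no square. Another geodesic with the same ends passes through $q+b$ and avoids $p$. By Lemma~\ref{lem:flips}(i), a sequence of flips leads from $Q$ to it.

A flip across a square changes no edge of any other square. Hence, as long as only squares have been used, the current geodesic $R=r_{-1}r_0\ldots r_k$ has the following property:
\begin{equation}\label{eq:square}
\text{if $r_j\neq u_j$, then the angles of $R$ at $r_j$ and of $Q$ at $u_j$ form a square.}
\end{equation}
In particular $r_0=p$, so the sequence must also use a longer cycle. Let $K$ be the first such cycle and $R$ the geodesic just before this flip. Then $R$ satisfies \eqref{eq:square} and contains a half of $K$. Thus $\lambda(K)\subseteq t\cup\{b\}$, and $K$ differs from every $T_i$, since $a\in\lambda(T_i)$.

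\medskip\noindent\emph{The cycle $K$ intertwines with some $T_i$.}
If $G$ has no squares, then $R=Q$, and $K$ contains three consecutive edges of $Q$. The middle one lies on $P$, hence on some $T_i$. This $T_i$ has at least two edges on $P$, so it contains one of the other two edges as well.

If $G$ has squares, then it has no convex hexagons by Lemma~\ref{lem:squares}. So $K$ contains a path $r_{j-2}\ldots r_{j+2}$, where $1\leq j\leq k-2$. No angle of $K$ lies on a square, so by \eqref{eq:square} the three inner vertices of this path are $u_{j-1},u_j,u_{j+1}$. We are done if this angle lies on some $T_i$. Otherwise two cycles of the traverse meet at $u_j$, and they are not both squares. One of them thus has length at least eight and contains $u_ju_{j+\varepsilon}u_{j+2\varepsilon}u_{j+3\varepsilon}$ for some $\varepsilon\in\{1,-1\}$. Its angle at $u_{j+2\varepsilon}$ lies on no square, so $r_{j+2\varepsilon}=u_{j+2\varepsilon}$ by \eqref{eq:square}. This cycle therefore shares its angle at $u_{j+\varepsilon}$ with $K$.

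\medskip\noindent\emph{Comparison.}
Whenever $T_i$ intertwines with $K$, minimality forces equalities in
\begin{equation}\label{eq:chain}
\lambda(K)\cup\lambda(T_i)\subseteq t\cup\{a,b\}\subseteq\Lambda .
\end{equation}
The second equality says that $\lambda(C)\cap\lambda(D)=\{a,b\}$. We have shown that \emph{every minimal pair has exactly two common labels}. By Lemma~\ref{lem:squares}, $G$ has no squares, and so $R=Q$.

The first equality gives $b\in\lambda(K)$, so the half of $K$ on $Q$ starts at $u_{-1}$. Then $K$ and $T_1$ share the angle $u_0u_1u_2$, and we may take $i=1$ in \eqref{eq:chain}. For each of $K$ and $T_1$, the labels that belong to $t$ are those of an initial segment of $P$, and together they cover $t$. Hence one of these two cycles, call it $L$, contains all of $P$. It satisfies $\lambda(L)=\Lambda\setminus\{c\}$ for some $c\in\{a,b\}$.

Deleting the two $c$-edges from $C$ leaves two paths of length $|\lambda(C)|-1\geq 2$. By \eqref{eq:span}, the one containing $p$ lies on $L$. So $C$ and $L$ intertwine, and they form a minimal pair with $|\lambda(C)|-1$ common labels. This number must be two, which means that $C$ is a hexagon. The same argument at $q$ shows that $D$ is a hexagon, and Lemma~\ref{lem:desargues} applies.
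\end{proof}

The graphs without intertwining cycles come from groups. For $m_1,m_2,m_3\in\{2,3,\ldots,\infty\}$, the corresponding \emph{Coxeter group of rank three} is
\[
W=\langle s_1,s_2,s_3 \mid s_1^2,\ s_2^2,\ s_3^2,\ (s_2s_3)^{m_1},\ (s_3s_1)^{m_2},\ (s_1s_2)^{m_3}\rangle,
\]
where relators with exponent $\infty$ are omitted. Its Cayley graph $\Gamma(m_1,m_2,m_3)$ has vertex set $W$ and edges $\{w,ws_i\}$.

\begin{prop}\label{prop:no}
If no two convex cycles of $G$ intertwine, then $G\cong\Gamma(m_1,m_2,m_3)$ for some $m_1,m_2,m_3$.
\end{prop}

\begin{proof}
Each angle lies on at most one convex cycle. Let its \emph{weight} be half the length of that cycle, or $\infty$ if there is none. By vertex-transitivity, the same three weights $m_1,m_2,m_3$ occur at every vertex.

For each edge $uv$ we fix a matching between the angles at $u$ and the angles at $v$. Match two angles if they lie on the same convex cycle through $uv$. Any remaining angles containing $uv$ have weight $\infty$, and we match them arbitrarily. Finally, match the two angles that avoid $uv$. The first two pairs have equal weights, and hence so does the third.

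Given a coloring of the angles at a vertex by the three colors $1,2,3$, the matchings carry it along any walk from that vertex. Give each edge at the current vertex the color of the angle that avoids it; then an edge keeps its color while we cross it. If we walk around a convex cycle, its angles all receive one color, so its edges alternate between the other two. The cycle is even, so we return with the coloring we started from. Thus flips, as well as cancellations, do not affect the coloring at the end of a walk. By Lemma~\ref{lem:flips}(ii), that coloring is the same for all walks with the same ends.

Start at a vertex $o$ with a coloring in which the angle of color $i$ has weight $m_i$, and carry it to all vertices. We obtain an edge coloring of $G$ with one edge of each color at every vertex. Every convex cycle alternates between two colors $j,k$ and has length $2m_i$, where $\{i,j,k\}=\{1,2,3\}$. If $m_i$ is finite, every vertex lies on such a cycle.

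Consequently $W$ acts on $V(G)$ from the right, with $s_i$ moving each vertex along its edge of color $i$. The action is transitive because $G$ is connected. A word in $s_1,s_2,s_3$ that fixes $o$ spells a closed walk. Flips and cancellations change the word only by the defining relations, so it represents the identity, again by Lemma~\ref{lem:flips}(ii). Hence $w\mapsto ow$ is an isomorphism from $\Gamma(m_1,m_2,m_3)$ to $G$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:general}]
Propositions \ref{prop:yes} and \ref{prop:no} give Theorem~\ref{thm:general}. It is classical \cite{Coxeter,CM} that $W$ is finite exactly when $(m_1,m_2,m_3)$ is, up to order, one of
\[
(2,2,n)\ \text{ with } 2\leq n<\infty,\qquad (2,3,3),\qquad (2,3,4),\qquad (2,3,5),
\]
and that the Cayley graphs of these groups are, respectively, $K_2\B C_{2n}$, the cubic permutahedron, the truncated cuboctahedron, and the truncated icosidodecahedron. Theorem~\ref{thm:main} follows.
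\end{proof}

\section{Concluding remarks}

All the graphs in Theorem~\ref{thm:general} do occur: the middle level graph is a vertex-transitive partial cube, and the Cayley graph of a Coxeter group is embedded isometrically into a hypercube by the inversion sets of its elements (see \cite{BB}). The infinite examples include the cubic tree $\Gamma(\infty,\infty,\infty)$, the hexagonal lattice $\Gamma(3,3,3)$, and the two-way infinite ladder $\Gamma(2,2,\infty)$, the last of which was already noted in \cite{MarcCubic}.

Little of vertex-transitivity was needed. Record for each angle the set of lengths of the convex cycles containing it. The proof used only that the same unordered triple of sets appears at every vertex, so a cubic partial cube with this property is automatically vertex-transitive.

Valency three, on the other hand, is used throughout Section~\ref{sec:proof}. In particular, the argument does not settle the conjecture from \cite{MarcCubic} that every finite vertex-transitive partial cube of girth six is a middle level graph. By a theorem of Xie, Feng and Xu \cite{XFX}, it would be enough to show that all convex cycles of such a graph are hexagons.

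\end{document}
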